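\documentclass{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\ra}{\rightarrow}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title[Products of birth and death chains and trees]{On the mixing time and cutoff for products of birth and death chains and trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that products of birth and death chains, and more generally of nearest neighbor chains on finite trees, have a total variation cutoff exactly when the spectral gap times the mixing time tends to infinity. The rates and the number of factors are arbitrary, and the bound on the cutoff window does not depend on the dimension. The mixing time and the spectral gap are estimated from the rates, which makes the criterion explicit. Several examples are discussed.
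\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be the generator of an irreducible continuous time Markov chain on a finite set $\Omega$, with jump rates $q(x,y)$, stationary distribution $\pi$ and semigroup $H_s=e^{sL}$. For $x\in\Omega$ and $\epsilon\in(0,1)$, set
\[
 d(x,s)=\max_{A\subset\Omega}\{H_s(x,A)-\pi(A)\},\quad T(x,\epsilon)=\min\{s\ge0|d(x,s)\le\epsilon\},
\]
and write $d(s)$ and $T(\epsilon)$ for the maxima over $x$. All chains in this paper are reversible, and the spectral gap $\lambda$ is the smallest non-zero eigenvalue of $-L$.

A chain on a finite tree $V$, with $|V|\ge2$, is one for which $q(x,y)>0$ exactly when $x$ and $y$ are neighbors. Birth and death chains are the chains on paths. Fix a vertex $o$ such that each component of $V\setminus\{o\}$ has stationary probability at most $1/2$, and use it as the root. For $v\ne o$, let $v^*$ be the parent of $v$ and let $V_v$ consist of $v$ and its descendants. Write $[x,o)$ for the path from $x$ to $o$ with $o$ removed, and set
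\begin{equation}\label{eq-tl}
 t(x)=\sum_{v\in[x,o)}\frac{\pi(V_v)}{\pi(v)q(v,v^*)},\quad
 \ell=\max_{v\ne o}\frac{1}{\pi(V_v)}\sum_{y\in V_v}\frac{\pi(V_y)^2}{\pi(y)q(y,y^*)},
\end{equation}
and $t=\max_xt(x)$. For birth and death chains, Chen and Saloff-Coste \cite{CS13} showed that $t$ is the order of the mixing time, and gave a formula for the order of the spectral gap.

The subject of this paper is the multidimensional problem. Consider $m$ chains on trees $V_1,...,V_m$, with arbitrary rates, and let them run independently. The resulting chain on $V_1\times\cdots\times V_m$ is called their product. Quantities belonging to the $i$th factor carry the index $i$. We label the factors so that $\ell_1\ge\cdots\ge\ell_m$ and put
\begin{equation}\label{eq-const}
 t=\max_{1\le i\le m}t_i,\quad \ell=\ell_1,\quad \sigma=\max_{1\le j\le m}\ell_j\log(j+1).
\end{equation}
The first theorem estimates the spectral gap and the mixing time from the rates. It is proved in Subsection \ref{ss-mix}.

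\begin{thm}\label{t-mix}
For any product of chains on trees, $1/(4\ell)\le\lambda\le2/\ell$. For $\epsilon\in(0,1/2)$, there is $C>1$, depending only on $\epsilon$, such that
\[
 \max\left\{t-C\sqrt{t\ell},\,\sigma/C\right\}\le T(\epsilon)\le t+C\left(\sqrt{t\sigma}+\sigma\right).
\]
In particular, $T(\epsilon)/(t+\sigma)$ lies between two positive constants depending only on $\epsilon$.
\end{thm}

The next theorem is our main result. It bounds the length of the transition to equilibrium, from every initial state, by a quantity in which the number of factors does not appear.

\begin{thm}\label{t-window}
Consider any product of chains on trees and any state $x=(x_1,...,x_m)$. For $\epsilon\in(0,1/2)$ and $z=\log(600/\epsilon^3)$,
\begin{equation}\label{eq-window}
 T(x,\epsilon)-T(x,1-\epsilon)\le\max_{1\le i\le m}\left\{32\sqrt{z\,t_i(x_i)\ell_i}+128z\ell_i\right\}.
\end{equation}
Consequently, there is $C>0$, depending only on $\epsilon$, such that
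\begin{equation}\label{eq-window2}
 T(x,\epsilon)-T(x,1-\epsilon)\le C\left(\sqrt{T(x,1/4)/\lambda}+1/\lambda\right).
\end{equation}
\end{thm}

A family of chains indexed by $n$ has a cutoff if $T_n(\epsilon)/T_n(\eta)\ra1$ for all $\epsilon,\eta\in(0,1)$. For reversible chains this requires the product condition $\lambda_nT_n(1/4)\ra\infty$, and Peres proposed that the condition is also sufficient in natural classes of chains. Ding, Lubetzky and Peres \cite{DLP10} confirmed this for birth and death chains and showed that the window $\sqrt{T_n(1/4)/\lambda_n}$ cannot be improved in general. Basu, Hermon and Peres \cite{BHP17} extended the result to trees, and \cite[Theorem 4.1]{CS13} expresses it, for paths, in terms of the rates. Theorems \ref{t-mix} and \ref{t-window} carry all of these results to every dimension.

\begin{thm}\label{t-cutoff}
Let $\mathcal F$ be a family of products of chains on trees, in which the trees, the rates and the number of factors may all depend on $n$. Let $t_n,\ell_n,\sigma_n$ be the constants in \textnormal{(\ref{eq-const})} for the $n$th product. The following are equivalent.
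\begin{itemize}
\item[(1)] $\mathcal F$ has a total variation cutoff.
\item[(2)] $\mathcal F$ has a total variation precutoff.
\item[(3)] $\lambda_nT_n(1/4)\ra\infty$.
\item[(4)] $(t_n+\sigma_n)/\ell_n\ra\infty$.
\end{itemize}
In this case, $T_n(\epsilon)-T_n(1-\epsilon)=O(\sqrt{t_n\ell_n})$ for $\epsilon\in(0,1/2)$. If $\sigma_n/t_n\ra0$, then $T_n(\epsilon)/t_n\ra1$ for all $\epsilon\in(0,1)$.
\end{thm}

The product condition does not imply cutoff for general product chains. Lacoin \cite{L15} constructed a family of $n$-fold powers of reversible chains that has no cutoff, although such powers always satisfy the product condition. His factors live on a path with one extra edge. Thus Theorem \ref{t-cutoff} fails as soon as each factor may contain one cycle. The following theorem shows that on trees the opposite happens, uniformly over the factor.

\begin{thm}\label{t-power}
For $\epsilon\in(0,1/2)$, there is $C>0$, depending only on $\epsilon$, such that the product of $m$ copies of any chain on a tree satisfies
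\[
 \frac{T(1-\epsilon)}{T(\epsilon)}\ge1-\frac{C}{\sqrt{\log(m+1)}}.
\]
\end{thm}

Earlier work on cutoffs for products includes Barrera, Lachaud and Ycart \cite{BLY06}, who assume precise exponential convergence of the factors, and Chen and Kumagai \cite{CK18}, who reduce the question to the Hellinger distances of the factors. We use the latter reduction. The missing ingredient is information on these distances when they are very small, and this is provided by Theorem \ref{t-decay}. The recent window bound of Pedrotti and Salez \cite{PS26} is also free of the dimension. It is expressed through Poincar\'e constants of the laws of the process, and it is of the order of the mixing time already for one biased walk on a path. Our results rely on the independence of the coordinates. They leave open the case of interacting coordinates, as well as the conjecture that vertex-transitive expanders have a cutoff \cite[Problem 2.3]{S25}.

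The paper is organized as follows. Section 2 collects facts on distances and on passage times in trees. Section 3 contains the proofs of Theorems \ref{t-mix}--\ref{t-cutoff}. In Section 4, we prove Theorem \ref{t-power} and treat further examples. The spectral gap of a tree is estimated in the appendix.

\section{Backgrounds}

For a measure $\rho$ and a function $\phi$, we write $\rho(\phi)=\sum_y\rho(y)\phi(y)$. Densities, variances and the norms $\|\cdot\|_p$ refer to $\pi$. The notation $a\asymp b$ means that $a/b$ is bounded above and below by universal positive constants.

\subsection{Cutoffs and the Hellinger distance}

As in \cite{CS13}, a family has a precutoff if there are times $s_n$ and constants $B>A>0$ such that $d_n(Bs_n)\ra0$ and $\liminf_nd_n(As_n)>0$. A cutoff implies a precutoff, with $s_n=T_n(1/4)$. Every reversible chain satisfies
\begin{equation}\label{eq-gaplow}
 d(s)\ge\tfrac12e^{-\lambda s},
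\end{equation}
as one sees by evaluating $H_s\phi$ at a maximum point of $|\phi|$, where $-L\phi=\lambda\phi$.

Let $f$ be the density of $H_s(x,\cdot)$. The squared Hellinger distance is
\[
 h(x,s)=\tfrac12\big\|\sqrt f-1\big\|_2^2=1-\pi\big(\sqrt f\,\big).
\]
Both $h(x,s)$ and $d(x,s)$ are non-increasing in $s$, and
\begin{equation}\label{eq-hd}
 h\le d\le\sqrt{h(2-h)}\le\sqrt{2h}.
\end{equation}
For a product chain, $\lambda=\min_i\lambda_i$, $\max_id_i(x_i,s)\le d(x,s)\le\sum_id_i(x_i,s)$ and $1-h(x,s)=\prod_i(1-h_i(x_i,s))$. See \cite[Section 2]{CK18} for the statements on distances. The last identity yields
\begin{equation}\label{eq-prod}
 h(x,s)\le\sum_{i=1}^mh_i(x_i,s)\le\log\frac1{1-h(x,s)}.
\end{equation}

\subsection{Passage times on trees}

In this subsection, $(X_s)_{s\ge0}$ is a chain on a single tree $V$ and $\tau_y$ is its first passage time to $y$. Put $r(v)=1/(\pi(v)q(v,v^*))$, so that the Dirichlet form is
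\[
 \cE(\phi)=-\pi(\phi L\phi)=\sum_{v\ne o}\frac{(\phi(v)-\phi(v^*))^2}{r(v)}.
\]

\begin{lem}\label{l-hardy}
\textnormal{(1)} For every $\phi$, one has $\|\phi-\phi(o)\|_2^2\le2\cE(\phi)/\lambda$.

\textnormal{(2)} Let $\rho$ be a nonnegative measure with $\rho(V_v)\le R\pi(V_v)$ for all $v\ne o$. If $\psi(o)=0$ and $\psi(v)\ge\psi(v^*)$ for all $v\ne o$, then $\rho(\psi)\le R\pi(\psi)$.
\end{lem}
\begin{proof}
For a component $U$ of $V\setminus\{o\}$, set $\phi_U=(\phi-\phi(o))\mathbf 1_U$. As $\pi(U)\le1/2$, the Cauchy--Schwarz inequality gives $\|\phi_U\|_2^2\le2\Var(\phi_U)\le2\cE(\phi_U)/\lambda$. Summing over $U$ proves (1). Part (2) follows from $\psi=\sum_{v\ne o}(\psi(v)-\psi(v^*))\mathbf 1_{V_v}$.
\end{proof}

We call a random variable $\xi\ge0$ \emph{simple} if it is a finite mixture of exponential variables whose rates are all at least $\lambda/2$. Such a variable satisfies
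\begin{equation}\label{eq-simple}
 \PP(\xi>c+y)\le e^{-\lambda y/2}\PP(\xi>c),\quad\forall c,y\ge0.
\end{equation}
The next two lemmas are essentially known; compare \cite{K79} and the treatment of trees in \cite{BHP17}.

\begin{lem}\label{l-passage}
For $v\ne o$, the time $\tau_{v^*}$ is simple under $\PP_v$, with mean $r(v)\pi(V_v)$. Consequently, if $y$ is an ancestor of $x$, then under $\PP_x$ the time $\tau_y$ is a sum of independent simple variables, and $\EE_x\tau_y\le\EE_x\tau_o=t(x)$.
\end{lem}
\begin{proof}
Let $L_v$ be the submatrix of $L$ indexed by $V_v$. It is self-adjoint on $L^2(V_v,\pi)$ and, by Lemma \ref{l-hardy}(1), the eigenvalues $\beta_k$ of $-L_v$ are at least $\lambda/2$. If $\phi_k$ are orthonormal eigenfunctions, the density of $\tau_{v^*}$ under $\PP_v$ is
\[
 q(v,v^*)e^{sL_v}(v,v)=q(v,v^*)\pi(v)\sum_k\phi_k(v)^2e^{-\beta_ks}.
\]
Hence $\tau_{v^*}$ is simple. The function $\psi(y)=\EE_y\tau_{v^*}$ solves $L_v\psi=-1$ on $V_v$. Summing this equation against $\pi$ gives $\pi(v)q(v,v^*)\psi(v)=\pi(V_v)$. The last statement is the strong Markov property.
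\end{proof}

Exchanging the order of summation in (\ref{eq-tl}) now shows that
\begin{equation}\label{eq-ell}
 \ell=\max_{v\ne o}\sum_{y\in V_v}\frac{\pi(y)}{\pi(V_v)}\EE_y\tau_{v^*}\le t.
\end{equation}
For $a\ge0$ and $z>0$, define
\[
 w(a,z)=4\sqrt{az/\lambda}+8z/\lambda.
\]

\begin{lem}\label{l-conc}
Let $\tau$ be a sum of independent simple variables with $\EE\tau\le a$, and let $w=w(a,z)$. Then each of the events $\{\tau\ge\EE\tau+w\}$ and $\{\tau\le\EE\tau-w\}$ has probability at most $e^{-z}$.
\end{lem}
\begin{proof}
A simple variable $\xi$ is exponential with a random mean $M\le2/\lambda$. For $|\theta|\le\lambda/4$, the inequality $(1-y)^{-1}\le1+y+2y^2$, valid for $|y|\le1/2$, gives
\[
 \EE e^{\theta\xi}=\EE(1-\theta M)^{-1}\le\exp\{\theta\EE\xi+4\theta^2\EE\xi/\lambda\}.
\]
Thus $\EE e^{\theta(\tau-\EE\tau)}\le\exp\{4\theta^2a/\lambda\}$. Choose $|\theta|=\min\{\lambda/4,\sqrt{z\lambda/(4a)}\}$. Then $4\theta^2a/\lambda\le z$ and $|\theta|w\ge2z$, and Markov's inequality applies.
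\end{proof}

\subsection{A remark on small distances}

By (\ref{eq-prod}), the product of $m$ copies of a chain mixes when the Hellinger distance $h$ of one copy is of order $1/m$. Concentration estimates such as Lemma \ref{l-conc} locate this time only up to an error of order $\sqrt{t\ell\log m}+\ell\log m$. This is enough when $\log m$ is much smaller than $t/\ell$. Otherwise, the error is comparable to the mixing time itself. In Lacoin's example, the factor has a cutoff, but its distance then stays near $1/m$ for a long time. To rule out such behavior we need bounds that are relative to the current value of the distance.

\section{Bounds for the window and the mixing time}

The first three subsections concern a chain on one tree and lead to Theorem \ref{t-decay}. The last two return to products.

\subsection{A relative bound on exit times}

The following lemma adapts the first passage argument behind the inequalities of Ottaviani and Hoffmann-J{\o}rgensen \cite{HJ74}.

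\begin{lem}\label{l-relative}
Let $\tau$ be a sum of independent simple variables with $\EE\tau\le a$. Let $z\ge1$ and $w=w(a,z)$. If $\PP(\tau\le s)>e^{-z}$, then
\[
 \PP(\tau>s+3w)\le4e^{-z}\PP(\tau>s).
\]
\end{lem}
\begin{proof}
Write $\tau=\xi_1+\cdots+\xi_n$ and $S_k=\sum_{j\le k}(\xi_j-\EE\xi_j)$. Set $b=s-\EE\tau+w$. By the hypothesis and Lemma \ref{l-conc}, $b>0$. Let $N$ be the first $k$ with $S_k>b$, and let $N=\infty$ if there is none.

The increment $S_n-S_k$ is independent of $\{N=k\}$ and exceeds $-w$ with probability at least $1-e^{-z}\ge1/2$. When both events occur, $\tau>s$. Hence
\begin{equation}\label{eq-N}
 \PP(N\le n)\le2\PP(\tau>s).
\end{equation}
Next, fix values of $\xi_1,...,\xi_{k-1}$ for which $N\ge k$. Then $c=b-S_{k-1}+\EE\xi_k$ is nonnegative, and $N=k$ exactly when $\xi_k>c$. By (\ref{eq-simple}),
\[
 \PP(N=k,\,S_k>b+w)\le e^{-\lambda w/2}\PP(N=k)\le e^{-z}\PP(N=k).
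\]
By Lemma \ref{l-conc}, also $\PP(N=k,\,S_n-S_k>w)\le e^{-z}\PP(N=k)$. The event $\{\tau>s+3w\}=\{S_n>b+2w\}$ is covered by the events in these two estimates, with $1\le k\le n$. Its probability is therefore at most $2e^{-z}\PP(N\le n)$, and (\ref{eq-N}) finishes the proof.
\end{proof}

\begin{prop}\label{p-exit}
Let $D$ be a union of sets $V_v$ with $v\ne o$. Let $x\in V$, $z\ge1$ and $w=w(t(x),z)$. If $\PP_x(X_s\notin D)>e^{-z}$, then
\[
 \PP_x\big(X_u\in D\text{ for all }u\in[s,s+3w]\big)\le4e^{-z}\PP_x(X_s\in D).
\]
\end{prop}
\begin{proof}
The maximal sets $V_v$ contained in $D$ form a partition of $D$, and for each of them $v^*\notin D$. The chain can leave $V_v$ only by jumping to $v^*$. So it suffices to prove the inequality with $D$ replaced on both sides by one such $V_v$.

Decompose according to the last jump from $v^*$ to $v$ before time $s$, if there is one. For $y\ge0$, the probability of staying in $V_v$ throughout $[s,s+y]$ is then
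\[
 \mathbf 1_{V_v}(x)\PP_x(\tau_{v^*}>s+y)+\int_0^sH_u(x,v^*)q(v^*,v)\PP_v(\tau_{v^*}>s+y-u)\,du.
\]
At $y=0$ this equals $\PP_x(X_s\in V_v)$. By Lemma \ref{l-passage} and (\ref{eq-simple}), the integral at $y=3w$ is at most $e^{-z}$ times its value at $y=0$. If $x\in V_v$, then $\PP_x(\tau_{v^*}\le s)\ge\PP_x(X_s\notin D)>e^{-z}$. By Lemmas \ref{l-passage} and \ref{l-relative}, the first term at $y=3w$ is at most $4e^{-z}$ times its value at $y=0$.
\end{proof}

\subsection{Smoothing of measures that charge no subtree too heavily}

The measure $\rho$ below may have an arbitrarily large density. Only its averages over subtrees are controlled.

\begin{prop}\label{p-smooth}
Let $R\ge1$ and $u\ge2/\lambda$. Let $\kappa$ be a nonnegative measure on $V\times[u,\infty)$ whose first marginal $\rho$ satisfies $\rho(V)\le1$ and $\rho(V_v)\le R\pi(V_v)$ for all $v\ne o$. Then the density $g$ of $\int H_s(y,\cdot)\,\kappa(dy,ds)$ satisfies
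\[
 \Var(g)\le8R\,\rho(V)\,e^{-2\lambda u}.
\]
\end{prop}
\begin{proof}
Let $\psi$ be a function with $\pi(\psi)=0$, and let $\widehat\psi(v)$ be the maximum of $|\psi-\psi(o)|$ over the path from $o$ to $v$. Then $\widehat\psi(o)=0$ and
\[
 0\le\widehat\psi(v)-\widehat\psi(v^*)\le|\psi(v)-\psi(v^*)|,
\]
so that $\cE(\widehat\psi)\le\cE(\psi)$. The two parts of Lemma \ref{l-hardy} give
\[
 \rho\big((\psi-\psi(o))^2\big)\le\rho(\widehat\psi^{\,2})\le R\pi(\widehat\psi^{\,2})\le2R\,\cE(\psi)/\lambda.
\]
Since $\pi(\psi)=0$, we also have $\psi(o)^2\le\|\psi-\psi(o)\|_2^2\le2\cE(\psi)/\lambda$. By the triangle inequality in $L^2(\rho)$, $\rho(\psi^2)\le8R\,\cE(\psi)/\lambda$. Therefore,
\begin{equation}\label{eq-embed}
 \rho(|\psi|)\le\sqrt{8R\,\rho(V)\,\cE(\psi)/\lambda}.
\end{equation}

Now let $\pi(\phi)=0$ and $\|\phi\|_2=1$. For $s\ge2/\lambda$, the spectral decomposition shows that
\[
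 \cE(LH_s\phi)\le\sup_{\beta\ge\lambda}\beta^3e^{-2\beta s}=\lambda^3e^{-2\lambda s}.
\]
As $H_s\phi\ra0$, one has $\sup_{s\ge u}|H_s\phi(y)|\le\int_u^\infty|LH_s\phi(y)|\,ds$. Applying (\ref{eq-embed}) to $\psi=LH_s\phi$, we obtain
\[
 |\pi(g\phi)|\le\int_u^\infty\rho(|LH_s\phi|)\,ds\le\sqrt{8R\,\rho(V)}\,e^{-\lambda u}.
\]
The supremum of the left side over $\phi$ is $\sqrt{\Var(g)}$.
\end{proof}

\subsection{Decay of the Hellinger distance}

The next theorem says that once the Hellinger distance has moved away from $1$, it loses a fixed proportion of its value in every window, however small it has become.

\begin{thm}[Relative decay]\label{t-decay}
Consider a chain on a tree. Let $x\in V$, $s\ge0$, $z>0$ and $w=w(t(x),z)$. If $h(x,s)\le1-3e^{-z/2}$, then
\[
 h(x,s+4w)\le300\,e^{-z}h(x,s).
\]
\end{thm}
\begin{proof}
Set $\mu=H_s(x,\cdot)$, $f=\mu/\pi$, $\alpha=h(x,s)$ and $R=e^z$. The hypothesis forces $R\ge9$ and, in particular, $z>2$. As in the Calder\'on--Zygmund decomposition, let $D$ be the union of all sets $V_v$, $v\ne o$, with $\mu(V_v)>R\pi(V_v)$. The maximal sets among these are disjoint, so $\pi(D)\le\mu(D)/R$. By the triangle inequality in $L^2(D,\pi)$,
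\begin{equation}\label{eq-D}
 2\alpha\ge\big(\sqrt{\mu(D)}-\sqrt{\pi(D)}\big)^2\ge\mu(D)/4.
\end{equation}
By the Cauchy--Schwarz inequality on $D$ and on its complement,
\[
 3e^{-z/2}\le1-\alpha\le\sqrt{\mu(D)\pi(D)}+\sqrt{\mu(V\setminus D)}\le e^{-z/2}+\sqrt{\mu(V\setminus D)}.
\]
Thus $\mu(V\setminus D)>e^{-z}$, and Proposition \ref{p-exit} applies to $D$.

Split $\mu$ into $\mu_0=\min\{f,R\}\pi$ and $\mu'=(f-R)_+\pi$. Since $f\le4(\sqrt f-1)^2$ when $f\ge4$, we have $\mu'(V)\le8\alpha$. Put $u=z/\lambda$. Start the chain from the measure $\mu'$ and let $\zeta\ge0$ be the first time at which it lies outside $D$. Then
\[
 H_{s+3w+u}(x,\cdot)=\nu_0+\nu_1+\nu_2,
\]
where $\nu_0=\mu_0H_{3w+u}$, while $\nu_1$ and $\nu_2$ are the parts of $\mu'H_{3w+u}$ coming from the events $\{\zeta>3w\}$ and $\{\zeta\le3w\}$. Let $g_j$ be the density of $\nu_j$ minus its mean. We estimate the three terms separately.

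For $g_0$, note that $|\min\{f,R\}-1|\le2\sqrt R\,|\sqrt f-1|$. Hence $\Var(\min\{f,R\})\le8R\alpha$, and the spectral gap gives
\[
 \|g_0\|_2^2\le8R\alpha e^{-2\lambda u}=8e^{-z}\alpha.
\]

For $g_1$, we use $\mu'\le\mu$, Proposition \ref{p-exit} and (\ref{eq-D}) to get
\[
 \|g_1\|_1\le2\nu_1(V)\le8e^{-z}\mu(D)\le64e^{-z}\alpha.
\]

For $g_2$, the strong Markov property represents $\nu_2$ as in Proposition \ref{p-smooth}, with $\kappa$ the distribution of $(X_\zeta,3w+u-\zeta)$ on $\{\zeta\le3w\}$. Its first marginal $\rho$ satisfies $\rho(V)\le\mu'(V)\le\min\{1,8\alpha\}$. Let $v\ne o$. If $v\in D$, then $V_v\subset D$ and $\rho(V_v)=0$. Suppose $v\notin D$. The vertex $X_\zeta$ is either $X_0$ or an ancestor of $X_0$, so $X_\zeta\in V_v$ implies $X_0\in V_v$. Thus $\rho(V_v)\le\mu(V_v)\le R\pi(V_v)$. Since $u\ge2/\lambda$, Proposition \ref{p-smooth} yields
\[
 \|g_2\|_2^2\le64R\alpha e^{-2\lambda u}=64e^{-z}\alpha.
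\]

The density of $H_{s+3w+u}(x,\cdot)$ is $1+g$ with $g=g_1+(g_0+g_2)$. Pointwise,
\[
 \big(\sqrt{1+g}-1\big)^2\le\min\{|g|,g^2\}\le2|g_1|+4(g_0+g_2)^2,
\]
where the second inequality follows by considering which of $|g_1|$ and $|g_0+g_2|$ is larger. Consequently,
\[
 h(x,s+3w+u)\le\|g_1\|_1+2\|g_0+g_2\|_2^2\le\big(64+2(8+\sqrt8)^2\big)e^{-z}\alpha\le300e^{-z}\alpha.
\]
As $u\le w$ and $h$ is non-increasing, the proof is complete.
\end{proof}

\subsection{Bounding the window}

In the rest of this section we consider a product, and $w_i$ denotes the function $w$ formed with $\lambda_i$. We first record a lower bound. If $x_i\ne o_i$, the $i$th coordinate stays in a set of stationary probability at most $1/2$ until it reaches $o_i$. Hence $d(x,s)\ge\PP_{x_i}(\tau_{o_i}>s)-1/2$. By Lemmas \ref{l-passage} and \ref{l-conc},
\begin{equation}\label{eq-hitlow}
 T(x,\epsilon)\ge t_i(x_i)-w_i(t_i(x_i),z)\quad\text{whenever }e^{-z}<1/2-\epsilon.
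\end{equation}
This inequality is trivial if $x_i=o_i$.

\begin{proof}[Proof of Theorem \ref{t-window}]
Let $s=T(x,1-\epsilon)$. By (\ref{eq-hd}), $h(x,s)\le1-\epsilon$. It follows that $h_i(x_i,s)\le1-\epsilon$ for every $i$ and, by (\ref{eq-prod}), that $\sum_ih_i(x_i,s)\le\log(1/\epsilon)$. Our choice of $z$ gives $3e^{-z/2}\le\epsilon$, so Theorem \ref{t-decay} applies to each factor. With $W=4\max_iw_i(t_i(x_i),z)$, we get
\[
 h(x,s+W)\le\sum_{i=1}^mh_i(x_i,s+W)\le300e^{-z}\log(1/\epsilon)\le\epsilon^2/2.
\]
By (\ref{eq-hd}), $d(x,s+W)\le\epsilon$. Since $1/\lambda_i\le4\ell_i$ by Theorem \ref{t-gap}, this proves (\ref{eq-window}).

For (\ref{eq-window2}), apply (\ref{eq-hitlow}) with $\epsilon=1/4$ and $z=2$. As $w_i(a,2)\le a/2+32/\lambda$, we obtain $t_i(x_i)\le2T(x,1/4)+64/\lambda$. Theorem \ref{t-gap} also gives $\ell_i\le2/\lambda$. Inserting both bounds in (\ref{eq-window}) finishes the proof.
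\end{proof}

\subsection{Bounding the mixing time}\label{ss-mix}

\begin{proof}[Proof of Theorem \ref{t-mix}]
The bounds on $\lambda=\min_i\lambda_i$ follow from Theorem \ref{t-gap}. Below, $C$ denotes constants that depend only on $\epsilon$.

The inequality $T(\epsilon)\ge t-C\sqrt{t\ell}$ follows from (\ref{eq-hitlow}), using $1/\lambda_i\le4\ell$ and $\ell\le t$. For the other lower bound, let $s=T(\epsilon)$. By (\ref{eq-gaplow}), $s\ge(\ell/2)\log(1/(2\epsilon))$. By (\ref{eq-gaplow}) and (\ref{eq-hd}), each factor has a state $x_i$ with $h_i(x_i,s)\ge e^{-2\lambda_is}/8$. Since $h(x,s)\le1/2$, (\ref{eq-prod}) gives
\[
 je^{-4s/\ell_j}\le\sum_{i=1}^je^{-2\lambda_is}\le8\log2<6,\quad\forall1\le j\le m.
\]
Hence $\ell_j\log(j+1)\le4s+\ell\log12\le Cs$, that is, $\sigma\le CT(\epsilon)$.

For the upper bound, set $z_j=2\log(j+1)+\log(2/\epsilon)$. Then $z_j\ge2$ and $z_j/\lambda_j\le C\sigma$. By Lemma \ref{l-conc}, from any initial state the $j$th coordinate reaches $o_j$ by time $t_j+w_j(t_j,z_j)$, except with probability $e^{-z_j}$. Proposition \ref{p-smooth}, with $R=1$ and $\rho$ the point mass at $o_j$, shows that $d_j(o_j,u)\le\sqrt2e^{-z_j}$ for $u\ge z_j/\lambda_j$. By the strong Markov property, $d_j(s)\le(1+\sqrt2)e^{-z_j}$ whenever
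\[
 s\ge t_j+w_j(t_j,z_j)+z_j/\lambda_j.
\]
This holds for all $j$ at $s=t+C(\sqrt{t\sigma}+\sigma)$. At that time,
\[
 d(s)\le\sum_jd_j(s)\le\frac{(1+\sqrt2)\epsilon}{2}\sum_{j\ge1}\frac1{(j+1)^2}\le\epsilon.
\]
The last assertion of the theorem follows from these bounds, because $\ell\le\sigma/\log2$ and $C\sqrt{t\ell}\le t/2+C^2\ell/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-cutoff}]
We noted in Section 2 that (1) implies (2). By Theorem \ref{t-mix}, (3) and (4) are equivalent.

Assume (2), with $s_n,A,B$ as in the definition. By (\ref{eq-gaplow}), $\lambda_ns_n\ra\infty$. There is also $\epsilon\in(0,1/2)$ such that $As_n\le T_n(\epsilon)$ for large $n$. Theorem \ref{t-mix} then gives (4).

Assume (4). Taking maxima over $x$ in (\ref{eq-window}) and using $\ell_n\le t_n$, we get
\[
 T_n(\epsilon)-T_n(1-\epsilon)=O\big(\sqrt{t_n\ell_n}\big)=o(t_n+\sigma_n),\quad\forall\epsilon\in(0,1/2).
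\]
Together with Theorem \ref{t-mix}, this proves (1). If $\sigma_n/t_n\ra0$, then $\ell_n/t_n\ra0$, so (4) holds, and Theorem \ref{t-mix} shows that $T_n(1/4)/t_n\ra1$.
\end{proof}

\begin{rem}
Consider discrete time chains $K_n$ that choose a coordinate according to some weights and move it along a tree. The semigroup $e^{-s(I-K_n)}$ is a product of chains on trees. It is proved in \cite{CS13b} that, for $\delta\in(0,1)$ and when the mixing times tend to infinity, the lazy chains $\delta I+(1-\delta)K_n$ have a total variation cutoff if and only if these semigroups do. So Theorem \ref{t-cutoff} also decides the cutoff for the lazy chains.
\end{rem}

\section{Examples}

\subsection{Powers of one chain}

\begin{proof}[Proof of Theorem \ref{t-power}]
For $m$ identical factors, $\sigma=\ell\log(m+1)$. By Theorem \ref{t-mix}, there is $c>0$, depending only on $\epsilon$, such that
\[
 T(\epsilon)\ge c\big(t+\ell\log(m+1)\big)\ge2c\sqrt{t\ell\log(m+1)}.
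\]
By Theorem \ref{t-window} and (\ref{eq-ell}), $T(\epsilon)-T(1-\epsilon)\le C\sqrt{t\ell}$. Dividing gives the result.
\end{proof}

\begin{ex}[Urn models on trees]
Place an urn at each vertex of a tree, let $m$ balls move independently according to a chain on the tree, and record only the number of balls in each urn. At any fixed time, the Hellinger distance of the labeled system is maximized by starting all balls from one suitable vertex. For this initial state the density depends only on the occupation numbers, so forgetting the labels preserves the distance. For other initial states it can only reduce the distance. The two systems therefore have the same maximal Hellinger distance and, by (\ref{eq-hd}), one has a cutoff if and only if the other does. By Theorem \ref{t-cutoff}, a family of such urn models has a cutoff if and only if
\[
 m_n+t_n/\ell_n\ra\infty,
\]
where $t_n,\ell_n$ are the constants in (\ref{eq-tl}) for one ball. The Ehrenfest model is the case of two urns.
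\end{ex}

\subsection{Metropolis chains for product distributions}

The Metropolis chain for a positive product distribution on a box in $\mathbb Z^m$, with nearest neighbor proposals, is a product of birth and death chains. Theorem \ref{t-cutoff} applies whatever the shape of the marginals. We compute one case.

\begin{ex}
Let $\pi(x)$ be proportional to $\exp\{-\sum_i\alpha_ix_i\}$ on $\prod_i\{0,...,n_i\}$, where $n_i\ge1$ and $0\le\alpha_i\le1$. The rates are $q_i(k,k-1)=1$ and $q_i(k,k+1)=e^{-\alpha_i}$. Set $b_i=\min\{n_i,1/\alpha_i\}$ and let $o_i$ be the smallest median, so that $o_i\le n_i/2$ and $\alpha_io_i\le\log2$. The summand of $t_i(x)$ at $k$ is of order $k+1$ for $k<o_i$, and of order $\min\{n_i-k+1,1/\alpha_i\}$ for $k>o_i$. Summing in (\ref{eq-tl}) gives $t_i\asymp n_ib_i$ and $\ell_i\asymp b_i^2$. If the coordinates are ordered so that $b_1\ge\cdots\ge b_m$, then
\[
 \lambda\asymp b_1^{-2},\quad T(1/4)\asymp\max_in_ib_i+\max_jb_j^2\log(j+1).
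\]
For instance, take $n_i=n$ and $\alpha_i=i^{\gamma_n}/n$ for $1\le i\le m_n$, where $\gamma_n>0$, $m_n\ra\infty$ and $m_n^{\gamma_n}\le n$. Then $\lambda_nT_n(1/4)\asymp\max_{j\le m_n}j^{-2\gamma_n}\log(j+1)$, and there is a cutoff if and only if $\gamma_n\ra0$.
\end{ex}

\subsection{Products of distance-regular graphs}

The fact that Theorem \ref{t-window} holds from every initial state has the following consequence.

\begin{thm}
Consider a family of Cartesian products of finite connected distance-regular graphs, where each coordinate performs a continuous time simple random walk with an arbitrary positive speed. The family has a total variation cutoff if and only if $\lambda_nT_n(1/4)\ra\infty$.
\end{thm}
\begin{proof}
Necessity follows from (\ref{eq-gaplow}). On a distance-regular graph, the distance from the initial vertex is a birth and death chain started at $0$, and the law of the walk is uniform on each sphere. Thus the total variation distance of the product, from any vertex, equals that of a product of birth and death chains started at $(0,...,0)$. The latter chain is a lumping of the former, so its spectral gap is at least $\lambda_n$. Sufficiency now follows from (\ref{eq-window2}).
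\end{proof}

This covers arbitrary products of cycles and of Hamming, Johnson and Grassmann graphs.

\appendix

\section{Spectral gaps of finite trees}

The following estimate is a form of the Carleson embedding theorem on trees; see \cite{ARS02}. For paths, bounds of this kind are given in \cite{M99,CS13}. We include the short proof.

\begin{thm}\label{t-gap}
For a chain on a tree, the constant $\ell$ in \textnormal{(\ref{eq-tl})} satisfies
\[
 \frac1{4\ell}\le\lambda\le\frac2\ell.
\]
\end{thm}
\begin{proof}
In the notation of the proof of Lemma \ref{l-passage}, the function $\psi(y)=\EE_y\tau_{v^*}$ on $V_v$ equals $(-L_v)^{-1}1$, and the norm of $(-L_v)^{-1}$ on $L^2(V_v,\pi)$ is at most $2/\lambda$. Hence $\pi(\psi\mathbf 1_{V_v})\le2\pi(V_v)/\lambda$. By (\ref{eq-ell}), $\ell\le2/\lambda$.

For the lower bound, let $\pi(\phi)=0$ and $\|\phi\|_2=1$. For $v\ne o$, set $\bar\phi(v)=\pi(\phi\mathbf 1_{V_v})/\pi(V_v)$ and $\rho(v)=r(v)\pi(V_v)^2$, and put $\bar\phi(o)=\rho(o)=0$. By the Cauchy--Schwarz inequality,
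\[
 1=\pi\big(\phi(\phi-\phi(o))\big)=\sum_{v\ne o}(\phi(v)-\phi(v^*))\pi(V_v)\bar\phi(v)\le\sqrt{\cE(\phi)\,\rho(\bar\phi^2)}.
\]
Let $M(y)$ be the maximum of $|\bar\phi|$ over the path from $o$ to $y$. The definition of $\ell$ says that $\rho(V_v)\le\ell\pi(V_v)$ for all $v\ne o$. Lemma \ref{l-hardy}(2) therefore gives $\rho(\bar\phi^2)\le\rho(M^2)\le\ell\pi(M^2)$.

Let $\mathcal G_k$ be the $\sigma$-field generated by the sets $V_v$ with $v$ at distance at most $k$ from $o$. If $v$ is at distance $k\ge1$, then $\bar\phi(v)$ is the value on $V_v$ of the conditional expectation of $\phi$ given $\mathcal G_k$. By Doob's inequality, $\pi(M^2)\le4$. Hence $1\le4\ell\,\cE(\phi)$, as required.
\end{proof}

\end{document}
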